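\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\nni}{\operatorname{nni}}
\newcommand{\code}{\operatorname{code}}

\title{The word metric of the Thompson group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the word length in Thompson's group $V$ up to a constant factor.
A table of $V$ describes two binary trees with the same leaves, and the word
length is equivalent to the table size plus the nearest neighbor interchange
distance between these trees.

We deduce that all affine permutations of $\{0,1\}^d$ have word length
$O(2^d)$. As a consequence, a polynomial-time estimate of word length within a
factor $o(\log n)$ would distinguish Feistel networks with an unbounded number
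of rounds from random permutations. In that sense Birget's $n \log n$ estimate
is the best one can hope to compute. We also prove that $V$ has linear filling
length.
\end{abstract}


\section{Introduction}

The elements of Thompson's groups $F < T < V$ are given by finite tables, and
a basic question is how the word length can be read from the table. For $F$
and $T$ the table size is the answer, up to a constant factor \cite{Bu,BCST}.
For $V$, Birget \cite{Bi} proved that an element of table size $n$ has word
length between $cn$ and $Cn\log n$, and that both bounds are attained. To our
knowledge, no description of the word length up to a constant factor has been
given since.

We give one in Theorem \ref{main}. The missing term is the nearest neighbor
interchange distance, which counts rotations of a tree with labeled leaves.
These rotations may take place anywhere in the tree, whereas a generator of
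$V$ acts only near the root. The content of the theorem is that, with a
suitable schedule and suitable intermediate trees, all the travel between the
rotations costs only a constant factor.

In Section 4 we find large families of elements of linear word length, among
them bit reversal and matrix transposition. In Section 5 we use these families
to explain why no efficiently computable formula, like the one for $F$ and $T$,
should be expected for $V$. That section is a reduction, and its negative
conclusions depend on an unproved cryptographic hypothesis. Everything else is
unconditional. In Section 6 we show that a word representing the identity can
be reduced, using defining relations, in linear space. We do not determine the
Dehn function of $V$, which is conjectured to be quadratic (see \cite{Mi,Lo}).

The interchange distance comes from phylogenetics. Its diameter on $n$ leaves
has order $n \log n$ \cite{STT}, it can be approximated within a factor
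$O(\log n)$ \cite{LTZ}, and computing it exactly is NP-hard \cite{DHJLTZ}.
Rotations and swaps at arbitrary addresses were used as generators of $V$ by
Dehornoy \cite{De}. Our Lemma \ref{lists} adapts Okasaki's analysis of
catenable lists \cite{Ok}. The recursion in Theorem \ref{affine} is related to
matrix transposition with block transfers \cite{ACS}. The trick of sorting
several sequences at the price of one appears in \cite{LTZ}. Section 5 follows
the reasoning of natural proofs \cite{RR}.

\medskip

We use the setting of \cite{Bi}. Let $A = \{a,b\}$. A {\it finite maximal
prefix code} is the set of leaves of a finite rooted binary subtree of $A^*$.
A {\it table} is a bijection between two such codes. It acts on infinite words,
on the left, by replacing a prefix, and $V$ is the group of all these maps.
Every $g \in V$ has a unique smallest table. Its number of columns is the
{\it table size} $\|g\|$. The other tables of $g$ are obtained by repeatedly
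replacing a column $p \mapsto q$ by $pa \mapsto qa$, $pb \mapsto qb$. We say
that $g$ is {\it defined on} $u \in A^*$ if $u$ has a prefix in the domain of
the smallest table. The elements that preserve the dictionary order form the
subgroup $F$.

We fix a finite generating set $\Delta$ of $V$ that contains a generating set
of $F$, and write $|g|$ for the word length. Constants in $O(\cdot)$ depend
only on $\Delta$, and in Section 6 on the presentation. By
\cite[Theorem 3.8]{Bi}, for $g \neq 1$,
\begin{equation}\label{birget}
 \|g\| = O(|g|), \qquad |g| = O(\|g\| \log \|g\|).
\end{equation}


\section{Tables and trees}

A {\it tree} on a finite set $\Lambda$ of labels is a bijection
$T : P \to \Lambda$, where $P$ is a finite maximal prefix code. Its vertices are
the prefixes of the words of $P$. We write $(X,Y)$ for the tree with left
subtree $X$ and right subtree $Y$. We also allow the empty tree, with the rule
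$(\emptyset,X) = (X,\emptyset) = X$. The {\it restriction} $T|\Lambda_0$ is
obtained by replacing the labels outside $\Lambda_0$ by $\emptyset$.

If $S$ and $T$ are trees on the same set then $S^{-1}T$ is a table, and every
table arises in this way. We put
$$d(S,T) = |S^{-1}T|.$$
This is a metric on the trees on $\Lambda$.

\begin{defn} \
A {\bf rotation} replaces a subtree $((X,Y),Z)$ by $(X,(Y,Z))$, or conversely.
A {\bf swap} replaces a subtree $(X,Y)$ by $(Y,X)$. The {\bf interchange
distance} $\nni(S,T)$ is the least number of rotations in a sequence of
rotations and swaps that leads from $S$ to $T$. For $g = S^{-1}T$ we put
$\nni(g) = \nni(S,T)$.
\end{defn}
Restricting both trees does not increase $\nni$, and neither does substituting
the same trees for the labels of both. Hence $\nni(g)$ does not depend on the
table chosen for $g$, and $\nni(gh) \leq \nni(g) + \nni(h)$.

We say that $S$ and $T$ differ by a {\it step of order} $c$ if both are
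bracketings, in any order, of the same $c$ trees $Y_1, \ldots, Y_c$, some of
which may be empty. This is equivalent to $\|S^{-1}T\| \leq c$. A {\it step} is
a step of order $O(1)$. There are finitely many tables of a given size, so
$d(S,T) = O(1)$ for a step. A step is {\it planar} if it preserves the order of
the leaves. The map that lets $V$ act inside the left subtree is an endomorphism
of $V$, so
\begin{equation}\label{context}
 d((X,K),(X',K)) = O(d(X,X')).
\end{equation}

\begin{lem}\label{sweep} \
Let $W$ be a prefix-closed set of vertices of a tree $T$. Visit $W$ in
post-order, and at each $w$ replace the current subtree $Y$ at $w$ by a tree
$Y'$ on the same labels, with $d(Y,Y') \leq c_w$. Then the resulting tree $T'$
satisfies $d(T,T') = O(|W| + \sum_w c_w)$.
\end{lem}
{\bf Proof.} \ When we are at a vertex with subtree $Y$, we hold the tree
$$(Y,(X_r,(X_{r-1}, \ldots (X_2,X_1) \ldots))),$$
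where $X_1, \ldots, X_r$ hang off the path from the root to that vertex. Moving
to a child or to the parent is a step. A depth-first walk through $W$ makes
fewer than $2|W|$ moves, and each replacement is covered by (\ref{context}).
 \ \ \ $\Box$

\medskip

We call such a visit a {\it sweep}. One sweep shows that two trees on $m$ labels
that differ only by swaps are at distance $O(m)$.

\begin{lem}\label{planar} \
Two trees on $m$ labels with the same order of leaves are joined by $O(m)$ planar
steps of order $4$.
\end{lem}
{\bf Proof.} \ Hold a pair $(L,R)$, where at first $L$ is empty and $R$ is the
given tree. If $R = ((X,Y),Z)$, replace $R$ by $(X,(Y,Z))$. Otherwise $R = (x,Z)$
with $x$ a leaf and $Z$ possibly empty, and we pass to $((L,x),Z)$. The first
operation decreases the number of interior vertices off the rightmost path of
$R$, and the second does not increase it. So after at most $2m$ operations we
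reach a tree that depends only on the order of the leaves. \ \ \ $\Box$

\begin{lem}\label{word} \
For every word $\delta_1 \ldots \delta_n$ over $\Delta^{\pm 1}$, $n \geq 1$, there
are trees $T_0, \ldots, T_n$ on a common set of $O(n)$ labels such that
$T_{t-1}^{-1}T_t = \delta_t$ for all $t$.
\end{lem}
{\bf Proof.} \ Let $g_t = \delta_1 \ldots \delta_t$, and let $I$ be the
prefix-closed set of words on which some $g_t^{-1}$ is not defined. If $t$ is
the first such index for $u \in I$, then $\delta_t^{-1}$ is not defined on the
word $g_{t-1}^{-1}(u)$. For each $t$ this happens for fewer than $\|\delta_t\|$
words $u$, so $|I| = O(n)$. The minimal words outside $I$ form a finite maximal
prefix code $\Lambda$. Let $T_t$ be the restriction of $g_t$ to
$g_t^{-1}(\Lambda)$. \ \ \ $\Box$


\section{Word length in $V$}

\begin{thm}\label{main} \
There are constants $c, C > 0$, depending only on $\Delta$, such that for all
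$g \in V - \{1\}$,
$$c \, \bigl(\|g\| + \nni(g)\bigr) \ \leq \ |g| \ \leq \
  C \, \bigl(\|g\| + \nni(g)\bigr).$$
\end{thm}
The first inequality follows from (\ref{birget}) and the subadditivity of
$\nni$. For the second we will store long paths of a tree as lists. The next
lemma is proved in Appendix A1.

\begin{lem}\label{lists} \
Consider a sequence of $N$ operations on lists whose items are trees. Each
operation creates a one-item list, or replaces two lists by their concatenation,
or removes the first or the last item of a list. Suppose that every item is
eventually removed. Then each list that occurs can be represented by a
bracketing of its items, in such a way that the total cost is $O(N)$. Here a
concatenation of $R_1, R_2$ into $R$ costs $d((R_1,R_2),R)$, and a removal of $X$
from $R$, leaving $R'$, costs $d(R,(X,R'))$.
\end{lem}
{\bf Proof of the second inequality.} \ Let $S$ and $T$ be trees on $m \geq 2$
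labels, with $\nni(S,T) = n$. We show that $d(S,T) = O(m+n)$. We have already
treated $n = 0$, so assume $n \geq 1$.

\medskip

\noindent {\bf (1) Rounds.} \ Forget the order of the children, and give names
to the interior vertices. A rotation then becomes an {\it interchange}: for an
interior vertex $u$ and an interior child $v$ of $u$, a child of $v$ is exchanged
with the other child of $u$. The vertices keep their names. An interchange
depends on, and alters, only the sets of children of $u$ and $v$. Hence two
consecutive interchanges on disjoint pairs $\{u,v\}$ can be performed in either
order.

Take a sequence of $n$ interchanges from $S$ to $T$. Give an interchange
{\it level} $1$ if no earlier one shares a vertex with it. Otherwise, its level
is one more than the largest level of the earlier ones that do. We may perform
the interchanges level by level. Let $h$ be the number of levels, let $A_i$ be
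the set of vertices used at level $i$, and let $T_i$ be the unordered tree
reached after level $i$. The interchanges of one level use disjoint pairs, and
$\sum_i |A_i| = 2n$. For $i \geq 1$, every interchange of level $i+1$ has a vertex
in $A_i$. Its other vertex is adjacent to that one in $T_i$.

\medskip

\noindent {\bf (2) Codes.} \ A {\it skeleton} of an unordered tree is a set $W$ of
interior vertices that contains the root and is closed under lowest common
ancestors. The two subtrees below a vertex $w \in W$ are its {\it branches}. We
define ordered trees $\code(w)$ and $\code(B)$, for $w \in W$ and for branches
$B$, from the bottom up.

\smallskip

\noindent $\bullet$ \ If $B$ contains no vertex of $W$, we call it {\it free}.
Then $\code(B)$ is $B$ itself, with its children ordered in any way.

\smallskip

\noindent $\bullet$ \ Otherwise $B$ has a unique highest vertex $w'$ in $W$. Let
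$X_1, \ldots, X_r$ ($r \geq 0$) be the subtrees that hang off the path from the
root of $B$ to $w'$, from top to bottom, each ordered in any way. They contain no
vertex of $W$. Then $\code(B) = (R,\code(w'))$, where $R$ represents the list
$X_1, \ldots, X_r$.

\smallskip

\noindent $\bullet$ \ $\code(w)$ is the pair of the codes of the two branches of
$w$, in either order.

\smallskip

\noindent The code of the root is a tree on the original labels; we call it the
$W$-code. The places in it where the codes of the vertices of $W$ and of their
branches are rooted form a prefix-closed set of size $O(|W|)$. All sweeps below
are over this set.

Let $W_0$ consist of all interior vertices, so that $S$ is a $W_0$-code of $T_0$.
For $0 < i < h$ let $W_i$ be the least skeleton of $T_i$ that contains $A_i$, so
that $|W_i| \leq 2|A_i| + 1$. Let $W_h$ consist of the root alone. A $W_h$-code of
$T_h$ differs from $T$ only by swaps.

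\medskip

\noindent {\bf (3) One round.} \ Three sweeps lead from a $W_i$-code of $T_i$ to a
$W_{i+1}$-code of $T_{i+1}$.

\smallskip

{\sc Enlarging the skeleton.} \ Let $W^+$ consist of $W_i$ and all interior
vertices adjacent to it. This is a skeleton, $|W^+| \leq 4|W_i|$, and
$A_{i+1} \subseteq W^+$ by (1). The code of a free branch needs no change. If the
root of that branch is an interior vertex, this code is already the code of that
vertex with two free branches. A branch with $r = 0$ needs no change either. For
a branch with $r \geq 1$ we remove the first item of the list and, if $r \geq 2$,
the last item, leaving $R'$. We then replace $(R,\code(w'))$ by
$$(X_1,\code(w')) \quad (r = 1), \qquad
  (X_1,(R',(X_r,\code(w')))) \quad (r \geq 2).$$
This produces a $W^+$-code.

\smallskip

{\sc Performing the interchanges.} \ Let an interchange of level $i+1$ use $u$ and
its child $v$. Both are in $W^+$, so the list between them is empty. Thus, up to
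order, $\code(u) = ((B_1,B_2),B_3)$, where the $B_j$ are codes of branches. When
the sweep reaches $u$ we permute the $B_j$ as the interchange prescribes, which
is a step. The set $W^+$ remains a skeleton, and no list changes. The pairs
$\{u,v\}$ are disjoint, so the interchanges done earlier in the sweep have not
disturbed this form of $\code(u)$. We obtain a $W^+$-code of $T_{i+1}$.

\smallskip

{\sc Reducing the skeleton.} \ We have $W_{i+1} \subseteq W^+$, because $W^+$ is a
skeleton of $T_{i+1}$ containing $A_{i+1}$. Suppose the sweep reaches a branch
$(R,\code(w'))$ with $w' \notin W_{i+1}$. The two branches of $w'$ have already
been converted, and at most one of them meets $W_{i+1}$.

If one does, then up to order $\code(w') = (X,(R'',\code(w'')))$, with $X$ free.
We create the list $X$, concatenate $R$, $X$, $R''$ into a list $R^*$, and form
$(R^*,\code(w''))$.

If neither does, then $\code(w')$ is an ordering of the subtree at $w'$. We
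remove the items of $R$, from last to first, and pair each with the tree built so
far. This gives an ordering of the whole branch, which is now free.

\medskip

\noindent {\bf (4) Total cost.} \ We have $\sum_i |W_i| = O(m+n)$. Round $i$
performs $O(|W_i|)$ creations and concatenations. At the end no items remain, so
the number of removals equals the number of creations. Hence there are $O(m+n)$
list operations in all.

The sequence of operations on the abstract lists does not depend on how the lists
are represented. We may therefore choose the representations by Lemma
\ref{lists}. Each replacement in a sweep consists of list operations, carried out
by (\ref{context}), together with $O(1)$ steps per list operation and $O(1)$
further steps. By Lemma \ref{sweep}, all rounds together cost $O(m+n)$. A last
sweep of swaps, of cost $O(m)$, leads to $T$. \ \ \ $\Box$


\section{Elements of linear word length}

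We identify $A^d$ with the vector space $\mathbb{F}_2^{\,d}$. A permutation of
$A^d$ is a table, hence an element of $V$. A ball of radius $R$ in $V$ has
$2^{O(R)}$ elements, and $A^d$ has $2^{(1-o(1))d2^d}$ even permutations. So there
is a constant $c_0 > 0$ such that
\begin{equation}\label{count}
 |\pi| > c_0 \, d \, 2^d
\end{equation}
for all but an exponentially small fraction of the even permutations $\pi$ of
$A^d$. Many permutations that move the leaves as thoroughly as a random one are
nevertheless short.

\begin{thm}\label{affine} \
Every affine permutation $\pi$ of $A^d$ satisfies $|\pi| = O(2^d)$.
\end{thm}
{\bf Proof.} \ Let $f(d)$ be the maximum of $\nni(\pi)/2^d$ over the affine
permutations of $A^d$. By Theorem \ref{main} it is enough to show that $f$ is
bounded. Let $d \geq 3$ and $\ell = \lfloor d/3 \rfloor$.

Call a permutation {\it upper} if it has the form $(x,y) \mapsto (\varphi(x),y)$,
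where $y$ consists of the last $\ell$ letters. Its table size is at most
$2^{d-\ell}$, so by (\ref{birget}) its interchange distance is $O(d\,2^{d-\ell})$.
Call a permutation {\it lower} if it has the form $(x,z) \mapsto (x,\varphi_x(z))$,
where $z$ consists of the last $2\ell$ letters and every $\varphi_x$ is affine.
Working in each subtree separately, its interchange distance is at most
$f(2\ell)\,2^d$. We will write $\pi = \gamma\beta\alpha$, with $\alpha, \gamma$
upper and $\beta$ lower.

Let $U \subset U'$ be the subspaces of vectors supported on the last $\ell$,
respectively $2\ell$, coordinates. Let $M$ be the linear part of $\pi$. The
projection of $M^{-1}U$ to the first $d-\ell$ coordinates has dimension at most
$\ell$. So there is a linear upper permutation $\alpha$ such that
$N = \alpha M^{-1}U$ lies in $U'$. Put $\pi' = \pi\alpha^{-1}$. Its linear part maps
$N$ isomorphically onto $U$.

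Choose a linear surjection $\mu : U' \to \mathbb{F}_2^{\,\ell}$ with kernel $N$. Let
$\lambda(x,z)$ be the last $\ell$ coordinates of $\pi'(x,z)$, and define
$$\beta(x,z) = (x,\mu(z),\lambda(x,z)).$$
For fixed $x$ this is affine in $z$. It is injective, because the linear part of
$\lambda$ is injective on $N$. So $\beta$ is lower. The permutation
$\gamma = \pi'\beta^{-1}$ preserves the last $\ell$ coordinates. Moreover, the first
$d-\ell$ coordinates of $\pi'(x,z)$ depend only on $x$ and $\mu(z)$. So $\gamma$ is
upper. We conclude that
$$f(d) \ \leq \ f(2\lfloor d/3 \rfloor) + O(d\,2^{-d/3}).$$
Since $2\lfloor d/3 \rfloor < d$ and $\sum_d d\,2^{-d/3} < \infty$, the function $f$
is bounded. \ \ \ $\Box$

\medskip

For even $d \geq 4$, a {\it Feistel round} is a permutation
$(x,y) \mapsto (y + \varphi(x), x)$ of $A^d$, where $x, y \in A^{d/2}$ and
$\varphi : A^{d/2} \to A^{d/2}$ is an arbitrary function. It is an even permutation.
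A {\it reversible gate} is a permutation of $A^d$ that reads and changes only three
coordinates.

\begin{cor}\label{feistel} \
{\bf (1)} A product of $r \geq 1$ Feistel rounds has word length $O(r\,2^d)$.

\noindent {\bf (2)} For $d \geq 4$, a product of $s$ reversible gates has word length
$O((1 + s/d)\,2^d)$.
\end{cor}
{\bf Proof.} \ {\bf (1)} The map $(x,y) \mapsto (x,y+\varphi(x))$ is an automorphism
of the tree, so it is a product of swaps. Exchanging the two halves is linear.

{\bf (2)} Any $\lfloor d/4 \rfloor$ consecutive gates involve at most $3d/4$
coordinates. After conjugation by a permutation of the coordinates, their product
has table size at most $2^{3d/4}$. By (\ref{birget}) and Theorem \ref{affine}, that
product has word length $O(2^d)$. \ \ \ $\Box$

\medskip

By (2), a superlinear lower bound on the word length of explicit permutations of
$A^d$ would be a superlinear lower bound on their reversible circuit size. The
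next corollary shows that the interchange term is paid only once when an element
is repeated.

\begin{cor} \
Let $g \neq 1$, and let $g^{(m)}$ act as $g$ below each word of a maximal prefix code
of size $m$. Then $|g^{(m)}|$ and $m\|g\| + |g|$ agree up to a constant factor.
\end{cor}
{\bf Proof.} \ We have $\|g^{(m)}\| = m\|g\|$, and $\nni(g^{(m)}) \geq \nni(g)$ by
restriction. By Theorem \ref{main} it remains to show that
$\nni(g^{(m)}) \leq \nni(g) + O(mn)$, where $n = \|g\|$.

Write $g = S^{-1}T$ with $n$ labels. Then $g^{(m)}$ is given by two trees $S'$ and
$T'$, made of $m$ copies of $S$ and of $T$. Let $S''$ and $T''$ be obtained from $S$
and $T$ by replacing each label by a fixed bracketing of its $m$ copies. Then
$\nni(S'',T'') \leq \nni(g)$. The leaf orders of $S'$ and $S''$ differ by the
transposition of an $m \times n$ array. This is a restriction of a permutation of the
coordinates of $A^d$, with $2^d \leq 4mn$. So $\nni(S',S'') = O(mn)$, by Theorem
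\ref{affine} and Lemma \ref{planar}. The same holds for $T'$ and $T''$.
 \ \ \ $\Box$


\section{The complexity of estimating word length}

An {\it estimate with ratio} $\alpha(n)$ is a polynomial-time algorithm which, given
a table with $n$ columns for $g \in V$, returns a number between $|g|$ and
$\alpha(n)\,|g|$. For $F$ and $T$ there are estimates with constant ratio. For $V$,
(\ref{birget}) gives one with ratio $O(\log n)$.

A {\it test for $r(d)$ rounds} is an algorithm that reads the table of an even
permutation of $A^d$ and runs in time $2^{O(d)}$. For all large even $d$, it must
accept every product of $r(d)$ Feistel rounds, and reject all but an exponentially
small fraction of the even permutations. Such a test would break these Feistel
networks for every choice of round functions. We know of no test for any unbounded
$r$; the exponents in the generic attacks of \cite{Pa} grow with the number of
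rounds.

Recall that a group is {\it Cayley automatic} \cite{KKM} if its elements are in
bijection with a regular language, in such a way that right multiplication by each
generator is a synchronous regular relation. The name of $g\delta$ is then computed
from the name of $g$ in linear time, and it is longer by at most a constant
\cite{KKM}. See \cite{ET} for the corresponding question about $F$.

\begin{thm}\label{hard} \
{\bf (1)} There is $c > 0$ such that an estimate with ratio $\alpha$ yields a test for
$r(d)$ rounds whenever $r(d)\,\alpha(2^d) \leq c\,d$. The same holds for a
polynomial-time approximation of $\nni$ with ratio $\alpha$.

\noindent {\bf (2)} If $V$ is Cayley automatic then there is a test for
$\lfloor c'd \rfloor$ rounds, for some $c' > 0$.
\end{thm}
{\bf Proof.} \ {\bf (1)} Accept $\pi$ if its estimate is at most $c_0\,d\,2^d$. By
(\ref{count}), almost all even permutations are rejected. By Corollary \ref{feistel},
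a product of $r$ rounds has an estimate $O(\alpha(2^d)\,r\,2^d)$, so it is accepted if
$c$ is small. By Theorem \ref{main}, an approximation of $\nni$ with ratio $\alpha$
gives an estimate with ratio $O(\alpha)$.

{\bf (2)} From the table of $\pi$ we find a word for $\pi$ in polynomial time, and
from it the name of $\pi$. Names are distinct words over a finite alphabet. So there
is $c_1 > 0$ such that only an exponentially small fraction of the even permutations
have names of length at most $c_1\,d\,2^d$. Accept exactly these. The name of a product
of $r$ rounds has length at most a constant times $r\,2^d$. It is therefore accepted
when $r \leq c'd$, for small $c'$. \ \ \ $\Box$

\begin{cor} \
If there is no test for some number of rounds $r(d) = o(d)$, then word length in $V$
has no estimate with constant ratio, and $V$ is not Cayley automatic.

If there is no test for any $r(d) \to \infty$, then neither the word length nor the
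interchange distance can be approximated in polynomial time with ratio $o(\log n)$.
\end{cor}
{\bf Proof.} \ The tests constructed above also work for every smaller number of
rounds, which gives the first statement. For the second, take
$r(d) = \lfloor cd/\alpha(2^d) \rfloor$. \ \ \ $\Box$


\section{Filling length}

Fix a finite presentation of $V$ over $\Delta$ that contains a finite presentation of
$F$. Two words are {\it $L$-homotopic} if one can be turned into the other by inserting
and deleting relators and pairs $\delta\delta^{-1}$, through words of length at most
$L$. A group has {\it linear filling length} if every word of length $n$ that represents
$1$ is $O(n)$-homotopic to the empty word. The group $F$ has this property: its Dehn
function is quadratic \cite{Gu}, and a quadratic Dehn function implies linear filling
length \cite{Pap,Ri}.

\begin{thm} \
The group $V$ has linear filling length.
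\end{thm}
{\bf Proof.} \ A {\it path} is a sequence of trees on a common set of $m$ labels, joined
by steps. We spell each step by a fixed word, using the generators of $F$ for planar
steps, and we apply the word ``homotopic'' to paths. We use two facts.

\smallskip

\noindent {\bf (a)} Suppose that corresponding terms of two paths of length $r$ differ by
steps. Then the first path followed by the last of these steps is $O(r)$-homotopic to the
first of these steps followed by the second path. Indeed, the connecting step can be moved
one place at a time, using finitely many relations.

\smallskip

\noindent {\bf (b)} Two planar paths of length at most $r$ with the same ends are
$O(r)$-homotopic, because $F$ has linear filling length.

\smallskip

For a label $x$ of a tree $S$, let $S - x$ be the restriction that omits $x$. An
{\it extraction path} from $(S,K)$ to $(S-x,(x,K))$ has length $O(m)$ and three parts: a
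planar path to a tree $((L,(x,R)),K)$, the step to $((L,R),(x,K))$, and a planar path to
$(S-x,(x,K))$. Extraction paths exist by Lemma \ref{planar}.

\smallskip

\noindent {\it Claim 1. \ Two extraction paths with the same ends are $O(m)$-homotopic.}

Let their middle steps use $L,R$ and $L',R'$. Join $L$ to $L'$ and $R$ to $R'$ by Lemma
\ref{planar}. This gives two planar paths, one on each side of the middle step, whose
corresponding terms differ by steps. Move the middle step along them by (a), and apply
(b) on each side.

\smallskip

\noindent {\it Claim 2. \ Let $S$ and $S'$ differ by a step, and let $E$ and $E'$ be
extraction paths for $x$ from $(S,K)$ and $(S',K)$. Then $E$ followed by the step to
$(S'-x,(x,K))$ is $O(m)$-homotopic to the step to $(S',K)$ followed by $E'$.}

By Claim 1 we may choose $E$ and $E'$. The trees $S$ and $S'$ are bracketings of
$Y_1, \ldots, Y_c$, say with $x$ in $Y_1$. Let both paths begin with the same planar path
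inside $Y_1$, to a tree $(L_1,(x,R_1))$. Let both end with the same planar path inside that
subtree, from $(L_1,R_1)$ to $Y_1 - x$. In between, each needs three steps, which only
rebracket and reorder $L_1, x, R_1, Y_2, \ldots, Y_c, K$. Corresponding terms of $E$ and $E'$
now differ by steps, and (a) applies.

\smallskip

Let $w$ be a word of length $n$ that represents $1$. By Lemma \ref{word} it is
$O(n)$-homotopic to a closed path of trees on $m = O(n)$ labels. Let $x_1, \ldots, x_m$ be
the leaves of the initial tree, in order. Use Lemma \ref{planar} to insert, at both ends, a
path to the tree $(x_1,(x_2, \ldots, x_m))$ followed by its reverse. It is now enough to treat
a closed path $T_0, \ldots, T_N$ based at this tree, with $N = O(n)$.

Put $\Lambda_j = \{x_{j+1}, \ldots, x_m\}$, $K_0 = \emptyset$ and $K_j = (x_j,K_{j-1})$. Let $P_j$
be the closed path with terms $(T_t|\Lambda_j, K_j)$, $0 \leq t \leq N$. Restriction does not
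increase the order of a step, so these orders are bounded independently of $j$. The path $P_0$
is the given one, and $P_m$ is constant.

At the base of $P_{j-1}$, the label $x_j$ can be extracted by a single step $e_j$. Insert
$e_je_j^{-1}$ at the beginning of $P_{j-1}$, and push the reversed extraction path along
$P_{j-1}$ by Claim 2. After $t$ applications we have the path that consists of $e_j$, the first
$t$ steps of $P_j$, a reversed extraction path, and the remaining steps of $P_{j-1}$. By Claim 1
the last extraction path can be replaced by $e_j$. So $P_{j-1}$ is $O(n)$-homotopic to
$e_jP_je_j^{-1}$.

We do this for $j = 1, \ldots, m$. The steps $e_1, \ldots, e_j$ that accumulate at the two ends
add only $O(m)$ to the length. We finish with $e_1 \ldots e_m e_m^{-1} \ldots e_1^{-1}$, which
reduces freely. \ \ \ $\Box$

\bigskip

\noindent {\bf Questions.} \ {\bf (1)} Is it NP-hard to estimate word length in $V$ with
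constant ratio? Can Theorem \ref{hard} be based on the existence of one-way functions?

\smallskip

\noindent {\bf (2)} Does $V$ have simply connected asymptotic cones? This property lies between
a quadratic Dehn function and linear filling length \cite{Pap,Ri}.


\section{Appendix A1}

In this appendix we prove Lemma \ref{lists}. The whole sequence of operations is known in
advance. Call an item {\it left} if it will be removed as the first item of a list, and
{\it right} if it will be removed as the last. A tree that is inserted several times counts as
a new item each time.

In every list, the left items precede the right items. Indeed, if $x$ precedes $y$ then this
remains so until one of them is removed. If $x$ goes first then $x$ is left, and if $y$ goes
first then $y$ is right. We represent a list by a pair: a bracketing of its left items and a
bracketing of its right items. Concatenation is the step
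$$((L_1,R_1),(L_2,R_2)) \ \mapsto \ ((L_1,L_2),(R_1,R_2)).$$
It respects the order of the items, because $R_1$ or $L_2$ is empty. By symmetry it is enough to
treat the left parts. We regard their items as leaves.

To remove the first item $z$ from
$(\ldots((z,t_1),t_2), \ldots, t_k)$, $k \geq 1$, we apply $k-1$ rotations at the root. They
produce $(z,(t_1,(t_2, \ldots, t_k)))$, and we detach $z$. Each rotation is a step. We show that
there are at most three times as many rotations as removals.

For an item $y$, let $\deg(y)$ be the number of interior vertices whose leftmost item is $y$.
Let $p(y)$ be the number of items before $y$, and let $r(y)$ be the number of letters $b$ in the
address of $y$. We record each rotation as a {\it debit} on some item, and we cancel at most
three debits per removal. Following \cite{Ok}, we maintain two conditions:

\smallskip

\noindent {\bf (i)} \ $y$ carries at most $\deg(y)$ debits;

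\noindent {\bf (ii)} \ the items up to and including $y$ carry at most $p(y) + r(y)$ debits.

\smallskip

Consider a concatenation $(X,Y)$ of nonempty trees, where $X$ has $s$ items. No degree
decreases, and (ii) is unchanged for the items of $X$. By (i), $X$ carries at most $s-1$ debits.
For $y$ in $Y$, the bound in (ii) increases by $s+1$. So both conditions persist.

Consider the removal above. By (ii), $z$ carries no debit. For each $j < k$ the degree of the
first item of $t_j$ increases by $1$, and we put one debit on that item. This accounts for the
$k-1$ rotations and preserves (i). For $y$ in $t_j$, the number $p(y)$ decreases by $1$ and $r(y)$
changes by $j-2$, while at most $j$ debits are added up to $y$. So (ii) fails by at most $3$.
Cancelling the three leftmost debits, or all of them if there are fewer, restores it.

An item carries no debit when it is removed, and every item is removed. Hence every debit is
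cancelled, which proves the bound. \ \ \ $\Box$


\end{document}
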